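\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\tO}{\widetilde O}
\newcommand{\tu}{\tilde u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\MM}{\mathsf{MAXMIN}}
\newcommand{\EV}{\mathsf{EVAL}}
\newcommand{\SE}{\mathsf{SEARCH}}

\title{Audit Games in Time Nearly Linear in the Number of Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an audit game a defender commits to inspection probabilities for $n$ targets and to a costly level of punishment, and an adversary then picks a target. Blocki, Christin, Datta, Procaccia and Sinha reduced the Stackelberg equilibrium to $n$ non-convex programs, and solved each to an additive $\epsilon$ in time $O(n^5K+n^4\log(1/\epsilon))$ for $K$-bit payoffs. We give a deterministic algorithm that solves the whole game in time $\tO(nL\min\{n,L\})$, where $L=K+\log(n/\epsilon)$. It allows any number of interchangeable inspection resources. When resources are restricted to subsets of the targets, approximation schemes were known only under structural conditions. We show that some condition is necessary: additive approximation is NP-hard even if each target can be audited by at most two resources.
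\end{abstract}

\section{Introduction}

Since the work of Becker~\cite{Becker}, enforcement has been understood as a trade-off between two costly instruments, inspection and punishment. Blocki et al.~\cite{B13} made this trade-off into a computational problem by adding a punishment level to a Stackelberg security game. Their main application is the internal auditing of accesses to personal data, for instance in a hospital.

In that application every access to a record is a potential target, so the number $n$ of targets is large. The algorithm of~\cite{B13} is polynomial, but its bound for the whole game grows as $n^6$. We ask how much of this cost is really caused by the punishment level. The answer depends on whether the auditors are interchangeable.

\subsection{Our Model}

We work in the model of~\cite{B13} and its extension to several resources~\cite{B15}. The defender randomly assigns inspection resources to targets and announces one fine, for which she pays a proportional cost. The adversary knows the distribution and the fine, and attacks the target that is best for him. Resources are \emph{unrestricted} if each of them can audit every target, and \emph{restricted} otherwise. The game of~\cite{B13} has one unrestricted resource.

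\subsection{Our Results}

Let $K$ be the bit precision of the payoffs and let $L=K+\lceil\log(n/\epsilon)\rceil$. The main theorem of~\cite{B13} approximates one of the $n$ programs that make up the game in time $O(n^5K+n^4\log(1/\epsilon))$. This gives $O(n^6K+n^5\log(1/\epsilon))$ for the game. Theorem~\ref{main} replaces both bounds by
\[
\tO\bigl(nL\min\{n,L\}\bigr),
\]
for any number of unrestricted resources. The dependence on $n$ is optimal up to logarithmic factors, since the input has to be read. The bound is also at most $\tO(n^2(K+\log(1/\epsilon)))$, so the gain in $n$ is not paid for by a higher power of the precision.

Theorem~\ref{hard} shows that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves additive error $1$ for restricted resources. For a fixed fine that problem is a collection of linear programs~\cite{KCP}, so the hardness comes from the choice of a single number.

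\subsection{Related Work}

The closest work is~\cite{B13} and its sequel~\cite{B15}. The sequel treats restricted resources. It gives an FPTAS when the feasible inspection probabilities are described by polynomially many extracted constraints, and a fixed-parameter algorithm with the bit precision as parameter. We know of no earlier improvement on the bound of~\cite{B13}, and of no earlier hardness result for the model of~\cite{B15}. Recent papers on strategic auditing study different games, with an initial investigation stage~\cite{LS} or with many agents~\cite{DYZ}.

Our algorithm uses several known ideas. For a fixed fine, Lemma~\ref{level} is the water-filling principle behind the ORIGAMI algorithm~\cite{Kiek}. Dividing the range of the fine into pieces according to the set of audited targets is due to~\cite{B13}. Truncated expansions on geometric scales are the idea of the fast multipole method~\cite{GR}. We also use fast polynomial factorization~\cite{Pan}, bounds on upper envelopes~\cite{SA}, and Megiddo's parametric search~\cite{Meg}.

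Our reduction is in the spirit of the proof by Pardalos and Vavasis~\cite{PV} that one negative eigenvalue makes quadratic programming NP-hard. Optimizing over one parameter in the matrix of a general linear program is also NP-hard~\cite{BCLL}. An audit game supplies only bipartite matching constraints, which calls for a different construction. Carstensen~\cite{Car} showed that parametric minimum cuts can have exponentially many breakpoints. We borrow the doubling of Boolean variables from roof duality~\cite{HHS}, and the encoding of negative monomials by a bipartite graph from Rhys~\cite{Rhys}.

\section{The Audit Game Model}\label{model}

There are $n\ge2$ targets $t_1,\dots,t_n$ and $k$ resources, with $1\le k<n$. Each resource audits at most one target. The defender chooses a fine $x\in[0,1]$ and a random assignment, under which $t_i$ is audited with probability $p_i$. An attack on $t_i$ gives the defender and the adversary the respective utilities
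\[
V_i+p_i\Delta_{D,i}-ax
\qquad\text{and}\qquad
U_i-p_i(x+\Delta_i),
\]
where $a,\Delta_i,\Delta_{D,i}>0$. Here $V_i$ and $U_i$ are the payoffs written $U^u_D(t_i)$ and $U^u_A(t_i)$ in~\cite{B13}.

Let $N(i)$ be the set of resources that can audit $t_i$. By Hall's theorem (see~\cite[Lemma 1]{B15}), the set $\cC$ of achievable vectors consists of the $p\in[0,1]^n$ with
\begin{equation}\label{hall}
\sum_{i:\,N(i)\subseteq R}p_i\le|R|\qquad\text{for every set $R$ of resources.}
\end{equation}
For unrestricted resources this says $\sum_ip_i\le k$.

\medskip\noindent\textbf{Equilibrium.}
Following Conitzer and Sandholm~\cite{CS}, there is one program $P_j$ for each possible best response $t_j$:
\[
\begin{array}{ll}
\displaystyle\max_{p,x}& V_j+p_j\Delta_{D,j}-ax\\
\text{subject to}& U_i-p_i(x+\Delta_i)\le U_j-p_j(x+\Delta_j)\quad\text{for all }i,\\
& p\in\cC,\quad 0\le x\le1 .
\end{array}
\]
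To \emph{solve $P_j$ to an additive $\epsilon$} is to return an exactly feasible rational point whose value is within $\epsilon$ of the optimum, or to report correctly that $P_j$ is infeasible. To \emph{solve the game} is to return an index $j$ and a feasible point of $P_j$ whose value is within $\epsilon$ of the best optimum of $P_1,\dots,P_n$.

In~\cite{B13}, $k=1$ and $\sum_ip_i=1$. This is equivalent to our version, because unused probability can be given to any target other than $t_j$.

\medskip\noindent\textbf{Inputs.}
The cost $a$ and the payoffs $U_i$, $U_i-\Delta_i$, $V_i$, $V_i+\Delta_{D,i}$ are multiples of $2^{-K}$ of absolute value at most $2^K$, where $K\ge1$. Let $0<\epsilon\le1$ and put
\[
M=2^{K+1},\qquad L=K+\lceil\log_2(n/\epsilon)\rceil,\qquad d=\min\{n,L\}.
\]
Then $1/M\le x+\Delta_i\le2M$, $\Delta_{D,i}\le M$ and $K+1\le L$. Time means bit operations, and $\tO$ hides factors polylogarithmic in $n$ and $L$. A number is \emph{short} if it is a dyadic rational with $O(L)$ bits. The norm $\|\cdot\|$ of a polynomial is the sum of the absolute values of its coefficients.

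\section{Computing an Audit Strategy}

Resources are unrestricted in this section. As explained in~\cite{B13}, the objective need not be single-peaked in $x$, and a grid over $x$ may need exponentially many points. Their algorithm instead treats up to $n-1$ subproblems for each $P_j$. In each it approximates the roots of polynomials of degree $O(n)$ with $O(nK)$-bit coefficients.

\subsection{High-Level Overview}

All $n$ programs are governed by one function: the lowest utility $u(x)$ to which the adversary can be held when the fine is $x$. This function has $O(n)$ rational pieces.

The pieces have degree up to $n$, but their formulas are built from terms $1/(x+\Delta_i)$, whose poles are negative. We divide $[0,1]$ into $O(d)$ geometric scales. On one scale, each piece can be replaced by a rational function of degree $O(d)$ with short coefficients. To maximize such a function we do not need accurate roots of its derivative. The roots of a nearby polynomial suffice, and they need only $\tO(L)$ bits of precision. This solves a single $P_j$.

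For the whole game we must avoid trying every target on every piece. Target $t_j$ gives the defender utility at least $y$ exactly when $u(x)$ lies below a certain parabola. Only the upper envelope of these $n$ parabolas matters, and it has $\tO(n)$ arcs. Parametric search then finds the right value of $y$.

\subsection{Algorithm and Main Result}

\begin{theorem}\label{main}
For an audit game with $n$ targets and any number of unrestricted resources, a deterministic algorithm solves any given $P_j$ to an additive $\epsilon$ in time $\tO(nL\min\{n,L\})$. The whole game can be solved to an additive $\epsilon$ within the same bound.
\end{theorem}

We begin with two lemmas on the structure of the problem. Sort the targets so that $U_1\ge\dots\ge U_n$, and define
\[
p_i(x,v)=\frac{\max\{U_i-v,0\}}{x+\Delta_i},\qquad H(x,v)=\sum_{i=1}^np_i(x,v),
\]
\[
A_m(x)=\sum_{i\le m}\frac{U_i}{x+\Delta_i},\qquad
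B_m(x)=\sum_{i\le m}\frac1{x+\Delta_i},\qquad
u_m=\frac{A_m-k}{B_m}.
\]
Let $\bar u=\max_mu_m$ and $c=\max_i(U_i-\Delta_i)$, and put
\[
u(x)=\max\{\bar u(x),\,c-x\},\qquad
f_j(x)=V_j+\Delta_{D,j}\frac{U_j-u(x)}{x+\Delta_j}-ax .
\]
Let $\Lambda$ be the least power of two that is at least $7nM^4$.

\begin{lemma}\label{level}
Program $P_j$ has a feasible point with fine $x$ if and only if $u(x)\le U_j$, and the best value of such a point is $f_j(x)$. If $u(x)\le v\le U_j$, then $(p(x,v),x)$ is feasible and has value at least $f_j(x)-\Lambda(v-u(x))$. The functions $u_m,\bar u,u,f_j$ are $\Lambda$-Lipschitz on $[0,1]$.
\end{lemma}

\begin{proof}
The targets are sorted, so $H(x,v)=\max\{0,\max_m(A_m-vB_m)\}$. Hence $H(x,v)\le k$ if and only if $v\ge\bar u(x)$, and equality holds in one exactly when it holds in the other. Also, $p_i(x,v)\le1$ for all $i$ if and only if $v\ge c-x$. Thus $p(x,v)\in\cC$ if and only if $v\ge u(x)$.

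Let $(p,x)$ be feasible, and let $v=U_j-p_j(x+\Delta_j)\le U_j$. Then $p\ge p(x,v)$, so $p(x,v)\in\cC$ and $v\ge u(x)$. The value is therefore at most $f_j(x)$. Conversely, if $u(x)\le v\le U_j$, then $p(x,v)$ gives the adversary $v$ at $t_j$ and at most $v$ elsewhere. Its value is $f_j(x)-\Delta_{D,j}(v-u(x))/(x+\Delta_j)$, and $\Delta_{D,j}/(x+\Delta_j)\le M^2\le\Lambda$.

Finally, $|U_i-u_m|\le M+k/B_m\le3nM$ for all $i$, and likewise $|U_i-u|\le3nM$. Differentiating $\sum_{i\le m}(U_i-u_m)/(x+\Delta_i)=k$ gives
\[
|u_m'|=\frac1{B_m}\Bigl|\sum_{i\le m}\frac{U_i-u_m}{(x+\Delta_i)^2}\Bigr|\le3nM^2 .
\]
So $\bar u$ and $u$ are $3nM^2$-Lipschitz, and $|f_j'|\le M(3nM^3+3nM^3)+M\le\Lambda$ almost everywhere.
\end{proof}

Let $\xi_m$ be the least $x\in[0,1]$ with $H(x,U_m)\le k$, or $\infty$ if there is none. Put $\xi_{n+1}=\infty$. Then $0=\xi_1\le\xi_2\le\cdots$. Write $m(x)=\max\{m:\xi_m\le x\}$. Since $H$ is non-increasing in $x$, the condition $u(x)\le U_j$ holds exactly when
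\[
x\ge e_j:=\max\{\xi_j,\,c-U_j\}.
\]

\begin{lemma}\label{pieces}
Let $x\in[0,1]$. If $\xi_m\le x<\xi_{m+1}$, then $\bar u(x)=u_m(x)$. If $0<\xi_m\le1$, then $u_{m-1}$, $u_m$ and $\bar u$ all equal $U_m$ at $\xi_m$, and $|x-\xi_m|\le\Lambda|u_m(x)-U_m|$.
\end{lemma}

\begin{proof}
In the first case $\bar u(x)\le U_m$, and $\bar u(x)>U_{m+1}$ if $m<n$. So $k=H(x,\bar u)=A_m-\bar uB_m$.

In the second case let $h(x)=H(x,U_m)=A_m-U_mB_m=A_{m-1}-U_mB_{m-1}$. By continuity $h(\xi_m)=k$, which gives the equalities. For $x_1\le x_2$, comparing term by term gives
\[
h(x_1)-h(x_2)\ge h(x_1)\,\frac{x_2-x_1}{2M}.
\]
Apply this with $\{x_1,x_2\}=\{x,\xi_m\}$, so that $h(x_1)\ge k\ge1$. We get $|x-\xi_m|\le2M|h(x)-k|$. Now use $h-k=B_m(u_m-U_m)$ and $B_m\le nM$.
\end{proof}

Let $\eta$ be the largest power of two that is at most $\epsilon/(256\Lambda^3)$. Our error tolerances are the short numbers
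\[
\tau=6\Lambda\eta,\qquad\delta=13\Lambda^2\eta,\qquad\sigma=64\Lambda^3\eta\le\epsilon/4 .
\]
Let $t=\lceil(K+1)/n\rceil$ and $T=\lceil(K+1)/t\rceil\le d$. The \emph{scales} are the intervals $[2^{-st},2^{-(s-1)t}]$ for $1\le s\le T$, together with $[0,2^{-Tt}]$. On a scale $[\alpha,\beta]$ we write polynomials in the variable $z=1-x/\beta\in[0,1]$.

The algorithm uses two numerical subroutines, whose proofs are in Appendix~\ref{missing}.

\begin{lemma}\label{approx}
Given the values $m(\cdot)$ at the endpoints of the scales, we can do the following in total time $\tO(ndL)$. For every scale $J=[\alpha,\beta]$ and every $m$ with $m(\alpha)\le m\le m(\beta)$, compute a rational function $\tu_{J,m}$ with $|\tu_{J,m}-u_m|\le\eta$ on $J$. Its numerator and denominator have degree $O(d)$ and short coefficients, and the denominator is at least $2^{-O(L)}$ on $J$.
\end{lemma}

\begin{lemma}[$\MM$]\label{maxmin}
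Let $b\ge D\ge1$ be integers and let $Z\subseteq[0,1]$ be a closed interval. Let $F$ be the minimum of at most three functions $F_r=N_r/Q_r$, where $N_r,Q_r$ are real polynomials of degree at most $D$ and norm at most $2^b$, and $Q_r\ge2^{-b}$ on $Z$. Assume that the coefficients and the endpoints of $Z$ are multiples of $2^{-b}$. In time $\tO(Db)$ we can compute $O(b)$-bit dyadic numbers $z\in Z$ and $\lambda$ with
\[
\max_ZF-2^{-b}\le\lambda\le F(z).
\]
\end{lemma}

We always call $\MM$ with $D=O(d)$, $b=O(L)$ and $2^{-b}\le\eta$. A call therefore costs $\tO(dL)$.

\medskip\noindent\textbf{Algorithm 1: $\mathsf{SOLVE}$.}
\begin{enumerate}
\item Sort the targets. Compute $m(\cdot)$ exactly at every endpoint of a scale.
\item Compute the functions $\tu_{J,m}$ of Lemma~\ref{approx}.
\item Set $\hat\xi_m=0$ for $m\le m(0)$ and $\hat\xi_m=\infty$ for $m>m(1)$. For each scale $J=[\alpha,\beta]$ and each $m(\alpha)<m\le m(\beta)$, apply $\MM$ on $J$ to the two functions $\pm(\tu_{J,m}-U_m)$. If it returns the point $x$, set $\hat\xi_m=\min\{\beta,x+3\Lambda\eta\}$. Then replace each $\hat\xi_m$ by $\max_{i\le m}\hat\xi_i$, and set $\hat e_j=\max\{\hat\xi_j,c-U_j\}$.
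\item Cut the scales at all points $\hat\xi_m$ and $\hat e_j$. The resulting closed intervals, and also $\{1\}$, are the \emph{cells}. For a cell $I$ in scale $J$, take the largest $m$ with $\hat\xi_m\le\min I$, and put $\tu_I=\max\{\tu_{J,m},c-x\}$. Call the pair $(I,j)$ \emph{admissible} if $\hat e_j\le\min I$.
\item For a single $P_j$, report infeasibility if $\hat e_j>1$, and otherwise call $\EV(I,j)$ for every admissible $(I,j)$. For the whole game, let $\SE$ (Lemma~\ref{search}) choose the calls to $\EV$. Keep the call $\EV(I,j)=(x,\lambda)$ with the largest $\lambda$.
\item Choose a short $v'\in[\tu_I(x)+\delta,\tu_I(x)+2\delta]$ and put $v=\min\{v',U_j\}$. Return $j$, $p(x,v)$ and $x$.
\end{enumerate}

\noindent\textbf{Algorithm 2: $\EV(I,j)$.}
Replace $u$ by $\tu_I$ in the formula for $f_j$. The result $\tilde f$ is the minimum of two rational functions. Apply $\MM$ to $\tilde f$ on $I$, obtaining a point $x$ and a number $\lambda'$. Return $(x,\lambda'-\Lambda\delta)$.

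\begin{remark}[dummy target]
Theorem~\ref{main} also holds if the adversary may refrain from attacking, an option allowed in~\cite{B13}. See Appendix~\ref{dummy}.
\end{remark}

\subsection{Analysis}

Besides fast multiplication of integers and polynomials, we use the following published results.
\begin{itemize}
\item[(F1)] Let $R$ have degree $D$, leading coefficient $R_D$ and all its roots in the closed unit disc, and let $b\ge D\log D$. In $\tO(Db)$ bit operations one can compute $O(b)$-bit dyadic complex numbers $\zeta_i$ with $\|R-R_D\prod_{i=1}^D(z-\zeta_i)\|\le2^{-b}\|R\|$ (Pan~\cite{Pan}; see~\cite[Theorem 2]{MSW}).
\item[(F2)] A polynomial of degree $D$ and norm at most $2^b$ can be evaluated to within $2^{-b}$ at $D$ points of $[0,1]$ in $\tO(D(b+D))$ bit operations (Kirrinnis~\cite{Kir}; see~\cite[Theorem 9]{KS}).
\item[(F3)] The roots of a nonzero integer polynomial of bounded degree with $b$-bit coefficients can be enclosed in discs of radius at most $2^{-b}$ in $\tO(b)$ bit operations~\cite{MSW}.
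\item[(F4)] Take $s\ge2$ continuous functions, each defined on an interval, any two of which agree in at most two points. Their upper envelope has $O(s\log s)$ arcs. This is a weak form of the bound for Davenport--Schinzel sequences of order four~\cite{SA}.
\end{itemize}

For an admissible pair, let $\phi(I,j)=\max_{x\in I}f_j(x)$.

\begin{lemma}\label{cells}
There are $O(n)$ cells, and $|\tu_I-u|\le\delta$ on each cell $I$. We have $\hat e_j\le1$ if and only if $e_j\le1$, and in that case $e_j\le\hat e_j\le e_j+\tau$. The output $(x,\lambda)$ of $\EV(I,j)$ satisfies $x\in I$ and $\phi(I,j)-\sigma\le\lambda\le f_j(x)$.
\end{lemma}

\begin{proof}
There are at most $2n$ cuts and $d+1$ scales, which gives the count.

In Step 3 we have $\xi_m\in(\alpha,\beta]$ and $u_m(\xi_m)=U_m$. So the returned point satisfies $|\tu_{J,m}(x)-U_m|\le2\eta$, and hence $|u_m(x)-U_m|\le3\eta$. Lemma~\ref{pieces} gives $|x-\xi_m|\le3\Lambda\eta$. Thus
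\[
\xi_m\le\hat\xi_m\le\min\{\beta,\xi_m+\tau\}.
\]
Taking running maxima preserves these inequalities, because the $\xi_m$ are non-decreasing. The claims about $\hat e_j$ follow. It also follows that the index $m$ in Step 4 lies between $m(\alpha)$ and $m(\beta)$, so $\tu_I$ is defined.

For that $m$ and any $x\in I$ we have $\xi_m\le x\le\hat\xi_{m+1}$. If $x<\xi_{m+1}$, then $\bar u(x)=u_m(x)$. Otherwise $\xi_{m+1}\in[x-\tau,x]$, and $\xi_{m+1}>0$ because $\hat\xi_{m+1}>0$. By Lemma~\ref{pieces}, $u_m$ and $\bar u$ agree at $\xi_{m+1}$, so $|u_m(x)-\bar u(x)|\le2\Lambda\tau$. In both cases $|\tu_I(x)-u(x)|\le\eta+2\Lambda\tau\le\delta$.

Hence $|\tilde f-f_j|\le\Lambda\delta$ in $\EV$. This gives $\lambda\le f_j(x)$ and $\lambda\ge\phi(I,j)-2\Lambda\delta-\eta\ge\phi(I,j)-\sigma$.
\end{proof}

We turn to the whole game. Let $\Phi$ be the maximum of $\phi$ over all admissible pairs. Such pairs exist since $\hat e_1=0$, and the bounds on the payoffs give $-M\le\Phi<M$. For a real number $y$, define
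\[
q_j(x;y)=U_j-\frac{(y+ax-V_j)(x+\Delta_j)}{\Delta_{D,j}} .
\]
Then
\begin{equation}\label{parab}
f_j(x)\ge y\iff u(x)\le q_j(x;y).
\end{equation}
A \emph{query} asks for the sign at $y$ of an integer polynomial of bounded degree with $O(L)$-bit coefficients.

\begin{lemma}\label{list}
There is a procedure that, for any real $y$, outputs a list $\cL(y)$ of $\tO(n)$ admissible pairs such that, if $\Phi\ge y$, some listed pair has $\phi(I,j)\ge y$. It accesses $y$ only through $\tO(n)$ queries. These come in $O(\log^3n)$ rounds, each determined by the answers in earlier rounds. Its other work takes time $\tO(nL)$.
\end{lemma}

\begin{proof}
Consider the upper envelope of the quadratics $q_j(\cdot\,;y)$, each restricted to $[\hat e_j,1]$, over all $j$ with $\hat e_j<1$. Among identical quadratics prefer the smallest index, which has the largest domain. By (F4), the envelope of any $s$ of these functions has $\tO(s)$ arcs.

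List $(I,j)$ whenever an arc of $q_j$ meets the interior of $I$. Also list every admissible pair with $I=\{1\}$. This gives $\tO(n)$ pairs, and they are admissible because the $\hat e_j$ are endpoints of cells. By continuity, at every $x\in I$ the maximum of $q_j(x;y)$ over admissible $(I,j)$ is attained by a listed pair. If some admissible $(I,j)$ has $f_j(x)\ge y$ at some $x\in I$, then by~\eqref{parab} so does that listed pair.

We compute the envelope by balanced divide and conquer, doing all merges of one level together. To merge two envelopes, sort their breakpoints with Batcher's network~\cite{Bat}, which has depth $O(\log^2n)$. Between consecutive breakpoints at most two quadratics compete. The winner is determined by the signs of the coefficients and discriminant of their difference, and by the position of its roots relative to the two breakpoints. We then join adjacent arcs with the same label. One last sort merges the result with the endpoints of the cells.

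Every number compared is a short constant or a root of some $q_i-q_j$. It therefore has the form $(g_1(y)\pm\sqrt{g_2(y)})/g_3(y)$, for integer polynomials $g_1,g_2,g_3$ of bounded degree with $O(L)$-bit coefficients. By squaring twice, a comparison of two such numbers reduces to $O(1)$ queries.
\end{proof}

\begin{lemma}[$\SE$]\label{search}
With $\tO(n)$ calls to $\EV$ and $\tO(nL)$ further time, we can find a call whose output satisfies $\lambda\ge\Phi-2\sigma$.
\end{lemma}

\begin{proof}
To \emph{test} a short number $y$, compute $\cL(y)$ and call $\EV$ on all its pairs. The test succeeds if some call returns $\lambda\ge y-\sigma$. By Lemmas~\ref{cells} and~\ref{list}, failure implies $\Phi<y$.

We maintain numbers $y^-<y^+$ such that the test of $y^-$ has succeeded and $\Phi<y^+$. Initially $y^-=-M$ and $y^+=M$. If at any time $y^+-y^-\le\sigma$, we stop, because we hold a call with $\lambda\ge y^--\sigma\ge\Phi-2\sigma$.

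Now simulate the procedure of Lemma~\ref{list} for all $y\in(y^-,y^+)$ at once. In each round, use (F3) to enclose the real roots of the nonzero queried polynomials in intervals of length at most $\sigma$ with short endpoints. While some endpoint lies in $(y^-,y^+)$, test a median such endpoint. Make it the new $y^-$ on success and the new $y^+$ on failure. This takes $O(\log n)$ tests.

If a root still lies in $(y^-,y^+)$, its enclosure contains $[y^-,y^+]$, and we stop. Otherwise every query of the round has a constant answer on $(y^-,y^+)$. We read the answers at the midpoint and go on to the next round.

If the simulation finishes, it yields one list that equals $\cL(y)$ for every $y\in(y^-,y^+)$. Call $\EV$ on all its pairs. If $\Phi\le y^-$, we already had a call with $\lambda\ge\Phi-\sigma$. If not, the list is $\cL(\Phi)$. It then contains a pair with $\phi=\Phi$, whose call returns $\lambda\ge\Phi-\sigma$. In total there are $O(\log^4n)$ tests.
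\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check the approximation guarantee. By Lemmas~\ref{level} and~\ref{cells}, the feasibility of $P_j$ is decided exactly. The cells admissible for $j$ cover $[\hat e_j,1]$, and passing from $[e_j,1]$ to this interval loses at most $\Lambda\tau\le\sigma$. Step 5 loses at most $2\sigma$ more.

In Step 6 we have $x\ge e_j$, so $u(x)\le v\le\min\{U_j,u(x)+3\delta\}$. By Lemma~\ref{level} the output is exactly feasible, and it loses at most $3\Lambda\delta\le\sigma$ against $f_j(x)$. The total loss is at most $4\sigma\le\epsilon$.

Now consider the running time. Step 1 makes $O(d)$ binary searches. Each comparison $H(\beta,U_m)\le k$ is an exact sum of $n$ fractions with $O(K)$ bits, which takes time $\tO(nK)$ when added in a balanced tree. Step 2 takes time $\tO(ndL)$. Steps 3 and 5 make $\tO(n)$ calls to $\MM$, at cost $\tO(dL)$ each. The remaining work takes time $\tO(nL)$. This includes computing the unused probability exactly, if $\sum_ip_i=1$ is required.
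\end{proof}

\section{Restricted Resources}

\begin{theorem}\label{hard}
With restricted resources, it is NP-hard to solve an audit game, or a given program $P_j$, to an additive error of $1$. This holds even if every target can be audited by at most two resources.
\end{theorem}

We reduce from Independent Set. Let $G$ be a graph on $\{1,\dots,h\}$ with $h\ge2$, and let $1\le\kappa\le h$. Auxiliary notation in this section is independent of the previous one.

The digits of the fine will encode a set of vertices. The constraints~\eqref{hall} will check both that the fine is a valid code and that the set is large and independent. The next lemma, proved in Appendix~\ref{missing}, puts these checks in a form that the constraints can express. Let $\gamma$ be the largest power of two that is at most $1/(64h^2)$.

\begin{lemma}\label{energy}
In polynomial time we can construct a function
\[
E(w,x)=g_0(x)+\sum_{r=1}^{2h}g_r(x)w_r-\sum_{r<i}J_{ri}w_rw_i
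\qquad(w\in\{0,1\}^{2h},\ x\in[0,1]),
\]
where the $g_r$ are polynomials of degree at most two, $J_{ri}\ge0$, and all coefficients are dyadic with $O(h)$ bits, such that:
\begin{itemize}
\item[(a)] if $G$ has an independent set of size $\kappa$, then for some $x$ we have $E(w,x)\ge\gamma/2$ for all $w$;
\item[(b)] otherwise, for every $x$ there is a $w$ with $E(w,x)\le-\gamma/4$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{hard}]
The game has resources $*,0,1,\dots,2h$ and $n=4+3(2h+1)+\binom{2h}2$ targets. Let $\Theta\ge1$ bound the absolute values of the coefficients in Lemma~\ref{energy}. Let $\Omega$ be the least power of two that is at least $64n\Theta/\gamma$, and put $\mu=\Omega^{-4}$.

A target of \emph{type} $(\pi,\Delta)$, with $0\le\pi\le1\le\Delta$, has $U_i=\pi\Delta$ and $\Delta_i=\Delta$. Its \emph{demand} is the audit probability that gives the adversary utility $-x/4$ there:
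\[
d_i(x)=\frac{\pi\Delta+x/4}{x+\Delta}=\pi+\Bigl(\frac14-\pi\Bigr)\frac x{x+\Delta}\in[0,1].
\]
The targets are as follows.
\begin{itemize}
\item Four targets of type $(1/4,1)$ can be audited only by resource $*$. One of them is called $t_*$.
\item For each $1\le r<i\le2h$, a \emph{pair target} of type $(\mu J_{ri},\Omega^5)$ can be audited by $r$ and $i$. Its demand is within $\mu/\Omega$ of $\mu J_{ri}$.
\item For each $0\le r\le2h$, three targets can be audited by the resources in $\{0,r\}$. If $g_r=c_0+c_1x+c_2x^2$, their types are $(\pi_1,\Omega)$, $(\pi_2,\Omega^2)$ and $(\pi_3,\Omega^5)$, where
\[
\pi_1=\tfrac14-\mu\Omega^2c_2,\qquad
\pi_2=\tfrac14+\mu\Omega^2(c_1+c_2\Omega),\qquad
\pi_3=1-\pi_1-\pi_2-\mu c_0 .
\]
\end{itemize}
The choice of $\Omega$ puts every $\pi$ in $[0,1]$. The first two demands of a triple are
\[
\pi_1+\mu c_2\Bigl(\Omega x-x^2+\frac{x^3}{x+\Omega}\Bigr)
\quad\text{and}\quad
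\pi_2-\mu(c_1+c_2\Omega)\Bigl(x-\frac{x^2}{x+\Omega^2}\Bigr),
\]
and the third is within $\mu/\Omega$ of $\pi_3$. So their sum is within $4\mu\Theta/\Omega$ of $1-\mu g_r(x)$.

Let $R$ consist of resource $0$ and the resources $r\ge1$ with $w_r=1$. Adding the errors, which total at most $4n\mu\Theta/\Omega$, gives
\begin{equation}\label{slack}
\Bigl|\,|R|-\sum_{i:\,N(i)\subseteq R}d_i(x)-\mu E(w,x)\Bigr|\le\frac{\mu\gamma}{16}.
\end{equation}

Set $a=1$. At $t_*$ let $V_*=0$ and $\Delta_{D,*}=4\Omega^5$. At every other target let $V_i=-1$ and $\Delta_{D,i}=1$, so an attack there gives the defender at most $0$. The construction takes polynomial time, and $K=O(h)$.

Suppose that $G$ has an independent set of size $\kappa$. Take $x$ from Lemma~\ref{energy}(a) and set $p_i=d_i(x)$. Resource $*$ serves exactly its four targets, so it suffices to check~\eqref{hall} for nonempty $R\subseteq\{0,\dots,2h\}$. If $0\in R$, the condition follows from~\eqref{slack}. If $0\notin R$, only pair targets are counted, and their total demand is below $1$. Every target gives the adversary $-x/4$, so the point is feasible for $P_*$. Its value is $\Omega^5-x\ge\Omega^5-1$.

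Now suppose that $G$ has no such set, and let $(p,x)$ be feasible for $P_*$. The three copies of $t_*$ must each be audited with probability at least $p_*$. Hence $p_*=1/4-\xi$ for some $\xi\ge0$. The adversary's utility is $-x/4+\xi(x+1)$, so every target has
\[
p_i\ge d_i(x)-\xi\,\frac{x+1}{x+\Delta_i}\ge d_i(x)-\xi .
\]
Take $w$ from Lemma~\ref{energy}(b) and the corresponding set $R$. Then~\eqref{hall} and~\eqref{slack} give
\[
0\le-\frac{\mu\gamma}4+\frac{\mu\gamma}{16}+n\xi .
\]
Thus $\xi>\mu/\Omega=\Omega^{-5}$, and the value $\Omega^5-4\Omega^5\xi-x$ is below $\Omega^5-4$.

The optimum of $P_*$, and that of the game, is therefore at least $\Omega^5-1$ in the first case and at most $\Omega^5-4$ in the second. A solution with additive error $1$ distinguishes the two.
\end{proof}

\section{Discussion}

With interchangeable auditors, the fine can be optimized in time nearly linear in the number of targets. With restricted auditors, the structural conditions in the FPTAS of~\cite{B15} cannot simply be dropped unless $\mathrm P=\mathrm{NP}$. Our reduction uses long payoffs, so it is consistent with the fixed-parameter algorithm of that paper.

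Several questions remain. Our bound is quadratic in $L$ when $L\le n$, and we do not know whether $\tO(nL)$ is possible. Our algorithm is approximate, and does not address the exact recovery of rational optima discussed in~\cite{B13}. It would also be interesting to extend the two theorems to the target-specific punishments of~\cite{B15}.

\begin{thebibliography}{99}
\small
\bibitem{Bat} K. E. Batcher. Sorting networks and their applications. \emph{AFIPS Spring Joint Computer Conference}, 1968.
\bibitem{Becker} G. S. Becker. Crime and punishment: An economic approach. \emph{J. Political Economy} 76, 1968.
\bibitem{B13} J. Blocki, N. Christin, A. Datta, A. D. Procaccia and A. Sinha. Audit games. \emph{IJCAI}, 2013. arXiv:1303.0356.
\bibitem{B15} J. Blocki, N. Christin, A. Datta, A. D. Procaccia and A. Sinha. Audit games with multiple defender resources. \emph{AAAI}, 2015. arXiv:1409.4503.
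\bibitem{BCLL} L. Boveroux, M. Carvalho, A. Lodi and Q. Louveaux. On the complexity of linear programs with parametric constraint matrices. arXiv:2610.20422, 2026.
\bibitem{Car} P. J. Carstensen. Complexity of some parametric integer and network programming problems. \emph{Math. Programming} 26, 1983.
\bibitem{CS} V. Conitzer and T. Sandholm. Computing the optimal strategy to commit to. \emph{ACM EC}, 2006.
\bibitem{DYZ} S. Das, F.-Y. Yu and Y. Zhang. Optimally auditing adversarial agents. arXiv:2604.25085, 2026.
\bibitem{GR} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73, 1987.
\bibitem{HHS} P. L. Hammer, P. Hansen and B. Simeone. Roof duality, complementation and persistency in quadratic 0--1 optimization. \emph{Math. Programming} 28, 1984.
\bibitem{Kiek} C. Kiekintveld, M. Jain, J. Tsai, J. Pita, F. Ord\'o\~nez and M. Tambe. Computing optimal randomized resource allocations for massive security games. \emph{AAMAS}, 2009.
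\bibitem{Kir} P. Kirrinnis. Partial fraction decomposition in $\mathbb C(z)$ and simultaneous Newton iteration for factorization in $\mathbb C[z]$. \emph{J. Complexity} 14, 1998.
\bibitem{KS} A. Kobel and M. Sagraloff. Fast approximate polynomial multipoint evaluation and applications. arXiv:1304.8069.
\bibitem{KCP} D. Korzhyk, V. Conitzer and R. Parr. Complexity of computing optimal Stackelberg strategies in security resource allocation games. \emph{AAAI}, 2010.
\bibitem{LS} R. Liu and W. Shen. The power of initial investigation in audit games. \emph{AAAI}, 2026.
\bibitem{Meg} N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM} 30, 1983.
\bibitem{MSW} K. Mehlhorn, M. Sagraloff and P. Wang. From approximate factorization to root isolation with application to cylindrical algebraic decomposition. \emph{J. Symbolic Comput.} 66, 2015. arXiv:1301.4870.
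\bibitem{Pan} V. Y. Pan. Univariate polynomials: Nearly optimal algorithms for numerical factorization and root-finding. \emph{J. Symbolic Comput.} 33, 2002.
\bibitem{PV} P. M. Pardalos and S. A. Vavasis. Quadratic programming with one negative eigenvalue is NP-hard. \emph{J. Global Optim.} 1, 1991.
\bibitem{Rhys} J. M. W. Rhys. A selection problem of shared fixed costs and network flows. \emph{Management Science} 17, 1970.
\bibitem{SA} M. Sharir and P. K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.
\end{thebibliography}

\appendix

\section{Missing Proofs}\label{missing}

\begin{proof}[Proof of Lemma~\ref{approx}]
There are at most $n+T+1=O(n)$ pairs $(J,m)$. Fix a scale $J=[\alpha,\beta]$, and put $\gamma_i=1/(\beta+\Delta_i)\le M$ and $\theta_i=\beta\gamma_i<1$. Then on $J$,
\[
\frac1{x+\Delta_i}=\frac{\gamma_i}{1-\theta_iz},\qquad0\le\theta_iz\le1-2^{-t}.
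\]
For the inequality, note that $z\le1-2^{-t}$ if $\alpha>0$. If $\alpha=0$, then $\beta\le1/M\le\Delta_i$, so $\theta_i\le1/2$. Let $\Pi_m=\prod_{i\le m}(1-\theta_iz)$.

\emph{Computing coefficients.} Let $D=O(L)$. We claim that the first $D$ coefficients in $z$ of $\Pi_m$, $\Pi_mA_m$, $\Pi_mB_m$, $A_m$ and $B_m$ can be computed to any accuracy $2^{-O(L)}$ in time $\tO((n+D)L)$.

Substitute $z=\zeta/(4n)$. Let $\omega_i$ be $\gamma_iU_i/(nM^2)$ for $A_m$, and $\gamma_i/(nM^2)$ for $B_m$, so that $\sum_i|\omega_i|\le1$. For $S\subseteq\{1,\dots,m\}$, define
\[
\Pi_S=\prod_{i\in S}\Bigl(1-\frac{\theta_i\zeta}{4n}\Bigr),\qquad W_S=\sum_{i\in S}\omega_i\Pi_{S\setminus\{i\}} .
\]
Both have norm at most $e^{1/4}<4/3$, and $\|1-\Pi_S\|<1/3$. For disjoint sets,
\[
\Pi_{S\cup S'}=\Pi_S\Pi_{S'},\qquad W_{S\cup S'}=W_S\Pi_{S'}+W_{S'}\Pi_S .
\]
A balanced tree thus computes both polynomials for $S=\{1,\dots,m\}$. With $Y=1-\Pi_S$, we obtain the quotient from
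\[
W_S/\Pi_S\equiv W_S\prod_{r\ge0:\ 2^r<D}\bigl(1+Y^{2^r}\bigr)\pmod{\zeta^D},
\]
truncating after each product.

This circuit has depth $O(\log(nD))$, and all its exact intermediate values have norm at most $2$. Round every coefficient to $b$ fractional bits. As long as errors have norm at most $1$, a gate multiplies the error by at most $5$ and adds at most $(n+D+1)2^{-b}$. The final error is therefore $(nD)^{O(1)}2^{-b}$. Undoing the scalings multiplies it by at most $nM^2(4n)^D$. So $b=O(L+D\log n)=\tO(L)$ suffices. Each level of the circuit costs $\tO((n+D)b)$, which proves the claim.

\emph{Case $n\le L$.} Let $N^0=\Pi_m(A_m-k)$ and $Q^0=\Pi_mB_m$. These polynomials have degree at most $n=d$ and norm $2^{O(L)}$. On $J$ we have $\Pi_m\ge2^{-nt}\ge2^{-2L}$, so $Q^0\ge2^{-3L-1}$. We approximate their coefficients by the claim, at cost $\tO(dL)$ for each pair $(J,m)$.

\emph{Case $n>L$.} Let $N^0=A_m-k$ and $Q^0=B_m\ge1/(2M)\ge2^{-3L-1}$. Here $t=1$, so $\theta_iz\le1/2$. Truncating the two series after $D$ terms changes their values by at most $nM^22^{1-D}$, and we take $D$ to be a large enough multiple of $L=d$. For $m=m(\alpha)$ we use the claim, at cost $\tO(nL)$ per scale. To pass from $m-1$ to $m$, we add $U_m\gamma_m\theta_m^r$ and $\gamma_m\theta_m^r$ to the respective coefficients of $z^r$, for $r<D$. Repeated multiplication with rounding to $O(L)$ bits does this in time $\tO(dL)$. The rounding errors grow only polynomially in $n$ and $D$, since $\theta_m<1$.

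In both cases the total time is $\tO(ndL)$. We obtain polynomials $N,Q$ with short coefficients that are within $2^{-3L-4}\eta/\Lambda$ of $N^0,Q^0$ on $J$. Then $Q\ge2^{-3L-2}$. Since $N^0/Q^0=u_m$ and $|u_m|\le\Lambda$,
\[
\Bigl|\frac NQ-u_m\Bigr|=\frac{|(N-N^0)-u_m(Q-Q^0)|}{Q}\le\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{maxmin}]
Let $R$ be one of the polynomials $N_r'Q_r-N_rQ_r'$ or $N_rQ_s-N_sQ_r$. It has degree at most $2D$ and norm at most $2^{3b}$. We first cut $Z$ into $O(D)$ intervals, on each of which either $R\ge-2^{-10b}$ throughout or $R\le2^{-10b}$ throughout.

Put $\rho=2^{-10b-4D-2}$ and $R^*=R+\rho z^{4D}$. Let $\Gamma$ be the least power of two with $\rho\Gamma^{2D}>2^{3b}$. For $|z|\ge\Gamma$ we have $|R(z)|<\rho|z|^{4D}$, so all roots of $R^*$ have modulus less than $\Gamma$. Moreover $\Gamma^{4D}=2^{O(b)}$. Apply (F1) to $R^*(\Gamma z)$ with precision $O(b+D\log D)$, and undo the scaling. In time $\tO(Db)$ this gives
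\[
\hat R=\rho\prod_{i=1}^{4D}(z-\zeta_i),\qquad\|\hat R-R^*\|\le\rho .
\]
In particular $|\hat R-R|\le2\rho$ on $[0,1]$. Cut $Z$ at the real parts of the $\zeta_i$.

Let $z_0$ be a zero of $R$ in one of the resulting intervals, and let $z_1$ be the nearer endpoint of that interval. Every $\zeta_i$ is at distance at least $|z_0-z_1|$ from $z_0$. For $z$ between $z_0$ and $z_1$ we therefore have $|z-\zeta_i|\le2|z_0-\zeta_i|$, and so
\[
|R(z)|\le2\rho+2^{4D}|\hat R(z_0)|\le2\rho(1+2^{4D})\le2^{-10b}.
\]
Suppose that $R$ took both a value above $2^{-10b}$ and a value below $-2^{-10b}$ on the interval. It would have a zero $z_0$ between the two points, and one of those points would lie between $z_0$ and $z_1$. This contradicts the last bound.

Take the common refinement for all the polynomials $R$, and put $\theta=2^{-8b}$. On each piece, each $F_r$ has $F_r'\ge-\theta$ throughout or $F_r'\le\theta$ throughout. Also, of any two of the functions, one is at most the other plus $\theta$ throughout. As there are at most three functions, one of them satisfies $F_r-2\theta\le F\le F_r$ on the whole piece. Hence $F$ comes within $3\theta\le2^{-b}/4$ of its maximum on the piece at an endpoint.

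Round the $O(D)$ endpoints down to multiples of $2^{-8b}$. They stay in $Z$, and $F$ changes by at most $2^{-b}/4$ because $|F_r'|\le2^{5b}$. Using (F2) with precision $O(b)$, estimate $F$ at all of them to within $2^{-b}/4$. Return the point with the largest estimate, and let $\lambda$ be that estimate minus $2^{-b}/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{energy}]
For $1\le r\le h$, let
\[
\alpha_r=4^{h-r},\qquad\ell_r=\sum_{i=r}^h\alpha_i,\qquad C_r=\alpha_r\ell_{r+1},\qquad c_r=C_r-C_{r+1},
\]
with $\ell_{h+1}=C_{h+1}=0$. Then $\ell_{r+1}<\alpha_r/3$ and $0\le c_r\le\alpha_r\ell_{r+1}$. The \emph{code} of $z\in\{0,1\}^h$ is $s(z)=\sum_r\alpha_rz_r\in[0,\ell_1]$. Write $w=(y,y')$ with $y,y'\in\{0,1\}^h$, and define
\begin{align*}
\psi_r&=c_r(1-y_r-y_r')+\alpha_r^2y_ry_r',\\
E_0(w,s)&=\Bigl(s-\sum_r\alpha_ry_r\Bigr)\Bigl(s-\sum_r\alpha_r(1-y_r')\Bigr)+\sum_r\psi_r,\\
\Psi(w)&=\sum_r(1-y_r')-\sum_{\{r,i\}\text{ edge of }G}y_ry_i-\kappa+\tfrac12,\\
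E(w,x)&=E_0(w,\ell_1x)+\gamma\Psi(w).
\end{align*}
The monomials $y_ry_r'$ cancel, and all other quadratic monomials in $w$ have non-positive constant coefficients. So $E$ has the required form. The term $\psi_r$ equals $c_r$ at $(y_r,y_r')=(0,0)$, equals $\alpha_r^2-c_r$ at $(1,1)$, and vanishes otherwise. In particular $\psi_r\ge0$. Also $-h^2\le\Psi\le h$.

For $1\le r\le h+1$, the \emph{truncation} $w^{z,r}$ has $(y_i,y_i')=(z_i,1-z_i)$ for $i<r$ and $(y_i,y_i')=(0,0)$ for $i\ge r$. With $s_0=\sum_{i<r}\alpha_iz_i$, direct calculation gives
\begin{equation}\label{trunc}
E_0(w^{z,r},s)=
\begin{cases}
(s-s_0-\ell_{r+1})(s-s_0-\alpha_r),&r\le h,\\
(s-s(z))^2,&r=h+1 .
\end{cases}
\end{equation}
For $r\le h$, the two roots are consecutive codes, and every pair of consecutive codes arises in this way. In particular $E_0(w^{z,r},s(z))\ge0$ for all $r$.

\emph{Claim: if $w$ is not a truncation of $z$, then $E_0(w,s(z))\ge1$.} The value is an integer, so we need only show that it is positive. Let $r$ be the first index with $(y_r,y_r')\ne(z_r,1-z_r)$. Complementing $z$ and exchanging $y$ with $y'$ preserves the value and preserves truncations. We may therefore assume $z_r=0$. Put
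\[
\ell=\ell_{r+1},\qquad X=\sum_{i>r}\alpha_i(z_i-y_i),\qquad Y=\sum_{i>r}\alpha_i(1-y_i'-z_i).
\]
Then $|X|,|Y|\le\ell<\alpha_r/3$ and
\[
E_0=(\alpha_ry_r-X)\bigl(\alpha_r(1-y_r')+Y\bigr)+\sum_{i\ge r}\psi_i .
\]
There are three cases.
\begin{itemize}
\item If $(y_r,y_r')=(1,0)$, then $E_0\ge(\alpha_r-\ell)^2>0$.
\item If $(y_r,y_r')=(1,1)$, then $E_0\ge-(\alpha_r+\ell)\ell+\alpha_r^2-\alpha_r\ell>0$.
\item If $(y_r,y_r')=(0,0)$, let $S$ be the set of $i>r$ with $(y_i,y_i')\ne(0,0)$. It is nonempty, as $w$ is not a truncation. Let $W=\ell-X\ge0$ and $Z=\sum_{i>r}\alpha_i(y_i+y_i')$, so that $Y=W-Z$. Since $\sum_{i\ge r}\psi_i\ge\alpha_r\ell-\sum_{i\in S}c_i$, we get
\begin{align*}
E_0&\ge\alpha_r\ell-(\ell-W)(\alpha_r+Y)-\sum_{i\in S}c_i\\
&=W(\alpha_r-\ell+Y)+\ell Z-\sum_{i\in S}c_i
\ \ge\ \sum_{i\in S}\alpha_i(\ell-\ell_{i+1})>0 .
\end{align*}
\end{itemize}
This proves the claim.

For (a), let $z$ be the indicator of an independent set of size $\kappa$, and take $x=s(z)/\ell_1$. A truncation of $z$ has $y\le z\le1-y'$. It therefore has $\Psi\ge1/2$, and so $E\ge\gamma/2$. Every other $w$ has $E\ge1-\gamma h^2\ge\gamma/2$ by the claim.

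For (b), note that deleting one endpoint of each induced edge leaves an independent set. So for every vertex set, its size minus its number of induced edges is at most $\kappa-1$. Thus $\Psi(w^{z,h+1})\le-1/2$ for all $z$. Let $s=\ell_1x$ and $\rho=4\gamma h$. If $|s-s(z)|\le\rho$ for some $z$, then by~\eqref{trunc},
\[
E(w^{z,h+1},x)\le16\gamma^2h^2-\gamma/2\le-\gamma/4 .
\]
Otherwise $s$ lies between two consecutive codes. Both distances to them exceed $\rho$, and their sum is at least $1$, so their product is at least $\rho/2$. For the corresponding truncation,~\eqref{trunc} gives $E\le-\rho/2+\gamma h=-\gamma h\le-\gamma/4$.
\end{proof}

\section{Dummy Target}\label{dummy}

A dummy target $t_0$ gives the adversary $0$ and the defender $-ax$, whether or not it is audited. Its presence forces the adversary's utility to be at least $0$.

Add an ordinary target with $U_0=V_0=0$ and $\Delta_0=\Delta_{D,0}=1$. This does not change $u^+=\max\{u,0\}$, because $p_0(x,v)=0$ for $v\ge0$. The proof of Lemma~\ref{level} now shows that the lemma holds for the game with the dummy, with $u^+$ in place of $u$. This includes $j=0$: when $u^+(x)\le U_0$, the formula gives $f_0(x)=-ax$.

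The programs with $U_j<0$ are infeasible, and we declare their pairs inadmissible. The other programs have the same $e_j$ as before. We replace $\tu_I$ by $\max\{\tu_I,0\}$, so that $\EV$ passes three functions to $\MM$, as Lemma~\ref{maxmin} allows. Equivalence~\eqref{parab} holds with $u^+$, and the rest of the proof of Theorem~\ref{main} is unchanged.

\end{document}
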